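# General relativity histories theory: Local observables and the compatibility of spacetime diffeomorphisms with the Dirac algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The history phase space of general relativity carries both the spacetime diffeomorphisms and the Dirac algebra, but the former do not preserve the constraints. We determine how far local generators can remedy this, in vacuum and in dimension $n\ge4$. For $\Lambda=0$ they cannot do so on the original phase space, whereas one additional scalar field suffices. We then find *all* local functionals that descend to the reduced history space. Modulo gauge, they form the algebra of time reparameterisations if $\Lambda=0$, and a single time translation if $\Lambda\neq0$. Consequently, every local representation of the spacetime diffeomorphisms that preserves the constraints is pure gauge.

## 1 Introduction

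Two features of spacetime physics are hard to recover from canonical gravity. The constraints close on the Dirac algebra rather than on the algebra of spacetime vector fields, and no time survives once they are imposed. The histories formalism addresses both difficulties. It gives Poisson brackets to entire paths, and it separates the external time that orders a path from the internal time of dynamical evolution [2].

Savvidou [1] showed that the history phase space of general relativity carries the Dirac algebra, together with generators of spacetime diffeomorphisms
$$V_W=\int d^nX\,\pi^{\mu\nu}\mathcal L_Wg_{\mu\nu},\qquad \{V_W,V_{W'}\}=V_{[W,W']}. \tag{1.1}$$
The two structures are not compatible, since a $V_W$ that moves the foliation does not preserve the constraints. The conclusion of [1] is that, within the family (1.1), only time reparameterisations survive the reduction.

Later work obtained compatibility by adding structure. Savvidou [3] assumes a foliation that is an equivariant functional of the metric, and the constraints then involve non-local kernels. Kouletsis and Kuchař [4], for the bosonic string, and Kouletsis [5], for equal-time gravity, make the foliation a variable, following Isham and Kuchař [6]. These constructions leave open whether such additions are needed, and whether other generators could act non-trivially on the true degrees of freedom. We answer both questions for local generators.

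First, for $\Lambda=0$, no local modification of (1.1) is compatible with the constraints on the space of [1]. A single extra scalar, the time map of [4], gives a compatible representation, and this extension is therefore minimal.

Second, we replace the family (1.1) by the set of all local functionals. Modulo gauge, those that commute weakly with the constraints are exactly
$$\widetilde V_\lambda=\int dt\,d^{n-1}x\,\Big(\lambda(t)\,\pi^{ij}\dot h_{ij}+\frac{2}{n-2}\dot\lambda(t)\,\pi^{ij}h_{ij}\Big), \tag{1.2}$$
with $\lambda$ arbitrary if $\Lambda=0$ and constant otherwise. Thus the time evolution of the external label, which histories theory retains after reduction, is the only local structure that it retains.

The closest earlier results concern a single time. Anderson and Torre [7] classified the generalised symmetries of the four-dimensional Ricci-flat equations, and Torre [8] deduced that a closed universe has no local observables. Torre [9] also reports a classification of the conserved forms that are skew-multilinear in linearised solutions. It includes the conserved symplectic potential that underlies (1.2). A history functional may depend non-linearly on any number of time derivatives, and is not covered by these results. We take the passage from observables to symmetries from [8], and the linearisation in the highest derivatives from [7]. That symbols of symmetry operators are first integrals of null geodesics is familiar from the Laplacian [10].

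In section 2 we describe the history spaces and their local observables. In section 3 we study the representations of the spacetime diffeomorphisms. In section 4 we classify the observables and apply the result to the reduced state space.

## 2 Background

### 2.1 The history spaces

Let $M=\mathbb R\times\Sigma$ have dimension $n\ge4$, with $\Sigma$ connected. The signature is $(-,+,\dots,+)$. The space $\Pi$ consists of smooth paths $t\mapsto z(t)=(h_{ij},\pi^{ij})$, with
$$\{h_{ij}(t,x),\pi^{kl}(t',x')\}=\delta^{kl}_{(ij)}\,\delta(t,t')\,\delta(x,x').$$
The weight $\alpha(t)$ of [1] has been absorbed in the choice of $t$. The constraints $\Phi=(\mathcal H_\perp,\mathcal H_i)$ are
$$\mathcal H_\perp=h^{-1/2}\Big(\pi^{ij}\pi_{ij}-\frac{(\pi^i{}_i)^2}{n-2}\Big)-h^{1/2}(R-2\Lambda),\qquad \mathcal H_i=-2\nabla_j\pi^j{}_i .$$
Their smeared forms $\mathcal H[L]=\int dt\,d^{n-1}x\,L\cdot\Phi$ satisfy the Dirac algebra.

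The extended space $\Pi^{ext}$ has coordinates $(g_{\mu\nu},\pi^{\mu\nu})$, with the leaves $t=\text{const}$ spacelike. Equivalently, it is obtained from $\Pi$ by adding the lapse and shift $(N,N^i)$ and their momenta $p=(p_\perp,p_i)$, which are further constraints. We write $C[\varepsilon,\eta]=\mathcal H[\varepsilon]+\int\eta\cdot p$.

### 2.2 Local observables

A *local function* is a smooth function of $(t,x)$ and of finitely many derivatives of the fields, including $t$-derivatives. A *local functional* $F$ is the integral of a local density. Only its Hamiltonian vector field $X_F=\{\,\cdot\,,F\}$ will matter, so the integral need not converge.

We write $f\approx0$ if $f$ is a combination of the constraints and their derivatives with local coefficients. A local functional $F$ is an *observable* if $X_F$ maps each constraint to a function that is $\approx0$. It is *trivial* if $X_F\approx X_{C[\varepsilon,\eta]}$ for some local, possibly field-dependent, $\varepsilon$ and $\eta$ (with $\eta$ absent on $\Pi$).

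Trivial observables generate gauge transformations, so they act trivially on the reduced history space $\Pi_{red}$. They form an ideal, because an observable preserves the relation $\approx$. All our conditions are local identities, and they are imposed on local solutions.

### 2.3 Formal solutions and the internal time

In any chart, $\mathcal H_\perp$ is affine in $\partial_1^2h_{22}$ with nowhere vanishing coefficient, and $\mathcal H^i=-2\partial_1\pi^{1i}+\cdots$. The constraints are therefore in Cauchy–Kovalevskaya form with respect to $x^1$.

The derivatives of $\partial_1^2h_{22}$ and $\partial_1\pi^{1i}$ can be traded for the derivatives of $\Phi$, and the remaining derivatives are free coordinates on the space of formal solutions. Hence $f\approx0$ if and only if $f$ vanishes on formal solutions. Every formal solution is matched to any finite order by an analytic local solution.

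We now evolve each $z(t)$ in an internal time $s$, with lapse and shift that are arbitrary functions of $(t,s,x)$. This gives a one-parameter family $g_t$ of metrics on the $(s,x)$ spacetime, with
$$\mathrm{Ric}(g_t)=\mu\,g_t,\qquad \mu=2\Lambda/(n-2).$$
Let $\mathcal J$ be the space of infinite jets of such families. Its coordinates are $(t,s,x)$, the free derivatives above, and all derivatives of the lapse and shift. Its fibres over $(t,s,x)$ are connected, and their tangent vectors are the formal solutions of the linearised equations. The 1-jet of $g$ is unrestricted.

## 3 The representation of the group Diff(M)

Let $G_W$ be local functionals that depend linearly on a vector field $W$ and finitely many of its derivatives. We call them a *compatible representation* if:

1. $\{G_W,G_{W'}\}=G_{[W,W']}$;
2. each $G_W$ is an observable;
3. $G_W=V_W$ when $W$ is tangent to the leaves;
4. $G_W$ maps solutions of the equations of motion to solutions, changing their metric by $\mathcal L_Wg$.

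**Theorem 1.** *(a) If $\Lambda=0$, there is no compatible representation on $\Pi^{ext}$. (b) For every $\Lambda$ there is one on the extension of $\Pi^{ext}$ by one scalar field and its momentum, and this extension has the same reduced space.*

### 3.1 The obstruction on $\Pi^{ext}$

Suppose that a compatible representation exists. Let $z_0$ be the Minkowski history $h_{ij}=\delta_{ij}$, $\pi=0$, $N=1$, $N^i=0$, $p=0$ in a chart. If $W$ is a Killing field, then $X_{G_W}$ vanishes at $z_0$ by conditions 2 and 4. Its linearisations $A_W$ therefore represent the Poincaré algebra by differential operators in $(t,x)$.

**The action on gauge parameters.** Let $R(\varepsilon,\eta)$ be the value of $X_{C[\varepsilon,\eta]}$ at $z_0$:
$$\delta h_{ij}=\partial_i\varepsilon_j+\partial_j\varepsilon_i,\qquad \delta\pi^{ij}=\partial^i\partial^j\varepsilon^\perp-\delta^{ij}\Delta\varepsilon^\perp,\qquad \delta(N,N^i)=\eta .$$
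The kernel of $R$ consists of the pairs $(\varepsilon,0)$ such that, at each $t$, $\varepsilon^\perp$ is affine in $x$ and $\varepsilon^i$ is a Euclidean Killing field. No non-zero element of it has compact support in $x$. Hence $RY=0$ implies $Y=0$ for any differential operator $Y$.

By condition 2, $\{C[\varepsilon,\eta],G_W\}$ is again a smeared constraint. The Jacobi identity at $z_0$ then gives $A_WR=R\hat A_W$ for differential operators $\hat A_W$. Cancelling $R$, we see that these also represent the Poincaré algebra. They preserve $\ker R$.

The linearised solution $\mathcal L_\varepsilon g$ is $R(\varepsilon,J\varepsilon)$, where $J\varepsilon=(\dot\varepsilon^\perp,\dot\varepsilon^i-\partial_i\varepsilon^\perp)$. Condition 4 gives $\hat A_W(\varepsilon,J\varepsilon)=([W,\varepsilon],J[W,\varepsilon])$. Consequently $\hat A_W$ induces a representation $B_W$, by differential operators, on the $n$ functions
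$$\chi=\eta-J\varepsilon=(\chi^\perp,\chi^i).$$
By condition 3, spatial translations and rotations act on $\chi$ by Lie derivatives.

Let $K_i=x_i\partial_t+t\partial_i$ be the boosts, and put $B_0=B_{\partial_t}$ and $M_i=B_{K_i}-x_iB_0$. Since $[\partial_j,K_i]=\delta_{ij}\partial_t$, both $B_0$ and $M_i$ commute with spatial translations. Replacing $\partial_i$ by $\kappa_i$, we regard them as rotation-covariant matrix polynomials in $\kappa$. Their coefficients are real ordinary differential operators in $t$. The relation $[\partial_t,K_i]=\partial_i$ becomes
$$\frac{\partial B_0}{\partial\kappa_i}\,B_0+[B_0,M_i]=\kappa_i . \tag{3.1}$$

**Homogeneous vectors.** Take $\varepsilon=f(t)\mathbf e_j$, a spatial translation, so that $(\varepsilon,0)\in\ker R$. For each fixed $i$,
$$(\varepsilon',0):=\hat A_{\partial_t}(\varepsilon,0)=\partial_i\,\hat A_{K_i}(\varepsilon,0).$$
The right side is the $x^i$-derivative of an element of $\ker R$. So $\varepsilon'$ is independent of $x$, and its $i$-th component vanishes by Killing's equation. This holds for every $i$, and hence $J\varepsilon'$ has no spatial part.

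Now $B_0J\varepsilon=J\varepsilon'$, and $J\varepsilon=\dot f\,\mathbf e_j$ with $\dot f$ arbitrary. Together with rotation invariance, this shows that $B_0(0)$ annihilates spatial vectors.

We claim that the vector–vector block of $M_i(0)$ also vanishes. For $n>4$ this is immediate, because $SO(n-1)$ has no invariant tensor with three indices. For $n=4$, covariance gives
$$M_i(0)(\chi^\perp,\vec\chi)=\big(w\chi^i,\ m\,\mathbf e_i\times\vec\chi+u\chi^\perp\mathbf e_i\big)$$
with ordinary differential operators $m,u,w$. Apply the relation $[K_1,K_2]=x_1\partial_2-x_2\partial_1$ to an $x$-independent spatial vector, and evaluate at $x=0$. The vector and scalar parts give
$$uw-m^2=1,\qquad wm=0 .$$
Therefore $m(1+m^2)=0$. Since $m$ is real, its leading coefficient shows that $m=0$.

**Transverse vectors.** Take $\kappa=\kappa_1\mathbf e_1$. Then $B_0$ and $M_1$ commute with the rotations that fix $\mathbf e_1$, so they preserve the spatial vectors orthogonal to $\mathbf e_1$. On these vectors,
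$$M_1=O(\kappa_1),\qquad B_0=\kappa_1\,b\,\mathbf e_1\!\times{}+O(\kappa_1^2),$$
where $b$ is a real ordinary differential operator and the first term of $B_0$ is absent for $n>4$. The terms of order $\kappa_1$ in (3.1) read $-b^2=1$ for $n=4$, and $0=1$ for $n>4$. Both are impossible. This proves (a).

### 3.2 One clock is enough

Following [4], we add a scalar $T$ with timelike gradient, diffeomorphic to the function $t$, and its momentum density $p_T$. The leaves are now the level sets of $T$. Call this space $\Pi^T$, and define
$$G_W=\int d^nX\,\big(\pi^{\mu\nu}\mathcal L_Wg_{\mu\nu}+p_T\,W^\nu\partial_\nu T\big)=\int d^nX\,W^\nu\mathcal G_\nu ,$$
$$\mathcal G_\nu=p_T\,\partial_\nu T-2\nabla_\mu\pi^\mu{}_\nu .$$
These functionals generate Lie derivatives of all the fields, so conditions 1, 3 and 4 hold.

As constraints we take $\mathcal G_\nu$, together with the constraints $p$ and $\Phi$ of the foliation $T$. The conditions $p\approx0$ say that $\pi^{\mu\nu}\partial_\nu T\approx0$. When they hold, $\pi^{\mu\nu}$ is tangent to the leaves, and $\Phi$ is built from it, $g$ and $T$ without further structure. The constraint ideal is therefore local and invariant under diffeomorphisms, which is condition 2.

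Neither $p$ nor $\Phi$ contains $p_T$. Their mutual brackets are computed at fixed $T$, so they are those of $\Pi^{ext}$. In particular, the Dirac algebra is unchanged and the system is first class.

The components of $\mathcal G_\nu$ along the leaves are combinations of $\mathcal H_i$ and $p$. The remaining component determines $p_T$ and allows the gauge $T=t$, in which we recover $\Pi^{ext}$ with its constraints. This proves (b). $\square$

## 4 State space reduction

### 4.1 Time reparameterisations

The Liouville function $V_\lambda=\int\lambda\,\pi^{ij}\dot h_{ij}$ generates $\delta h=\lambda\dot h$ and $\delta\pi=\lambda\dot\pi+\dot\lambda\pi$. The last term rescales the kinetic part of $\mathcal H_\perp$ but not its potential part. Thus $V_\lambda$ is an observable only for constant $\lambda$. This amends the corresponding statement in [1], as Anastopoulos and Savvidou [11] noticed for minisuperspace models.

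The second term of (1.2) repairs this when $\Lambda=0$. We have
$$X_{\widetilde V_\lambda}=\lambda\dot z+\dot\lambda\,Y,\qquad Y=\frac{1}{n-2}\big(2h,\ (n-4)\pi\big),$$
and counting scaling weights gives
$$\delta\mathcal H_i=\lambda\dot{\mathcal H}_i+\dot\lambda\mathcal H_i,\qquad \delta\mathcal H_\perp=\lambda\dot{\mathcal H}_\perp+\frac{\dot\lambda}{n-2}\Big((n-3)\mathcal H_\perp+4\Lambda h^{1/2}\Big).$$
So $\widetilde V_\lambda$ is an observable exactly when $\Lambda\dot\lambda=0$. It is the cotangent lift of the operator $\lambda\partial_t+\frac{2}{n-2}\dot\lambda$, and therefore
$$\{\widetilde V_\lambda,\widetilde V_{\lambda'}\}=\widetilde V_{\lambda\dot\lambda'-\lambda'\dot\lambda}.$$

**Theorem 2.** *For each local observable $F$ on $\Pi$ or $\Pi^{ext}$, there is a unique function $\lambda(t)$ such that $F-\widetilde V_\lambda$ is trivial, and it satisfies $\Lambda\dot\lambda=0$. The Lie algebra of local observables modulo trivial ones is thus $\mathrm{Vect}(\mathbb R)$ if $\Lambda=0$, and one-dimensional if $\Lambda\ne0$.*

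The proof occupies sections 4.2–4.6. In sections 4.2–4.5, a local function is a function of finitely many coordinates on $\mathcal J$. An *operator* is a linear differential operator in $(s,x)$ with local coefficients. Derivatives of local functions are total derivatives.

### 4.2 Linearised waves

Let $E$ be the linearisation of $-2(\mathrm{Ric}-\mu g)$. On an Einstein background,
$$E=\Box-\Gamma D+(\text{terms of order }0),\qquad E\Gamma=0,\qquad DE=0,$$
where $\Gamma\xi=\mathcal L_\xi g$ and $(Du)_b=\nabla^au_{ab}-\frac12\nabla_bu^a{}_a$. The corresponding symbols satisfy
$$e(k)=k^2-\gamma(k)d(k),\qquad \gamma(k)\xi=k_a\xi_b+k_b\xi_a,\qquad d(k)\gamma(k)=k^2 .$$
For every complex $k\neq0$, $\gamma(k)$ is injective and $d(k)$ is surjective. The kernel of $e(k)$ is $\operatorname{im}\gamma(k)$ if $k^2\ne0$, and $\ker d(k)$ if $k^2=0$.

For null $k$, the space of polarisations $\mathcal P_k=\ker d(k)/\operatorname{im}\gamma(k)$ consists of the trace-free symmetric tensors on $k^\perp/k$. For real $k$ it has a positive definite inner product, which parallel transport along the null geodesic preserves.

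**Lemma 1.** *Let $\phi(k)$ and $\sigma(k)$ be homogeneous polynomials in $k$, with values in linear forms on symmetric tensors and in their endomorphisms respectively.*

*(a) If $\phi$ annihilates $\ker e(k)$ for all real $k\ne0$, then $\phi=\beta e$ with $\beta$ polynomial.*

*(b) If $\sigma$ preserves $\ker e(k)$ for all real $k\neq0$, then $\sigma\gamma=\gamma\tau$ with $\tau$ polynomial. Hence $\sigma$ induces a map $\hat\sigma$ on $\mathcal P_k$, and $\operatorname{tr}\hat\sigma$ is the restriction of a polynomial to the null cone.*

*(c) If moreover $\hat\sigma=0$, then $\sigma=\gamma\theta+\beta e$ with $\theta,\beta$ polynomial.*

*Proof.* Let $Z\subset\mathbb{CP}^{n-1}$ be the quadric $k^2=0$. Its real points are Zariski dense, so the hypotheses extend to complex $k$. Since $n\ge4$, the groups $H^1$ and $H^2$ of all line bundles on $\mathbb{CP}^{n-1}$ vanish [12, III.5]. The restriction sequence then shows that sections of $\mathcal O_Z(j)$ are polynomials, and that $H^1(Z,\mathcal O(j))=0$.

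Consider the exact sequence of bundles on $Z$
$$0\to\ker d\to\mathcal O^{n(n+1)/2}\xrightarrow{\ d\ }\mathcal O(1)^n\to0 .$$
By the vanishing of $H^1$, every map $\ker d\to\mathcal O(j)$ is the restriction of a polynomial. Also, a polynomial that vanishes on $\ker d$ over $Z$ equals $\nu_0d+k^2\beta$. Using $k^2=e+\gamma d$, we can write it as $\nu d+\beta e$.

(a) We have $\phi=\nu d+\beta e$ and $\phi\gamma=0$. Hence $k^2\nu=0$ and $\nu=0$.

(b) For $k^2\ne0$ the hypothesis gives $k^2\sigma\gamma=\gamma\,d\sigma\gamma$, and this identity extends to all $k$. Injectivity of $\gamma$ shows that $d\sigma\gamma$ vanishes on $Z$, so it equals $k^2\tau$. Thus $\sigma\gamma=\gamma\tau$. The trace of $\hat\sigma$ is a section of some $\mathcal O_Z(j)$.

(c) On $\ker d$ we have $\sigma=\gamma\theta_0$, and $\theta_0$ extends to a polynomial. Therefore $\sigma-\gamma\theta_0=\nu d+\beta e$. Composing with $\gamma$ gives $\gamma(\tau-\theta_0\gamma)=k^2\nu$. As before, $\tau-\theta_0\gamma=k^2\zeta$, so $\nu=\gamma\zeta$. Take $\theta=\theta_0+\zeta d$. $\square$

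In an orthonormal frame, these are statements about fixed finite-dimensional vector spaces. We may therefore choose $\theta$ and $\beta$ real, homogeneous and linear in the data. They are then local functions whenever the data are.

**Test solutions.** For any real $k\ne0$ at a point, and any $a\in\ker e(k)$, there is a formal series
$$u=e^{\omega\varphi}(a_0+\omega^{-1}a_1+\cdots),\qquad Eu=0,$$
with $d\varphi=k$ and $a_0=a$ at that point. If $k^2\neq0$, take $u=\omega^{-1}\Gamma(e^{\omega\varphi}\xi)$.

If $k^2=0$, use geometrical optics [13]. Choose $\varphi$ null, and solve the wave equation $(E+\Gamma D)u=0$ by transport along the rays. Since $d(k)$ is surjective, the initial amplitudes on a transverse hypersurface can be chosen recursively so that $Du=0$ there. The identity $DE=0$ gives $(\Box+\mu)Du=0$, so $Du=0$ everywhere.

These *test solutions* can be chosen to depend smoothly on $t$. A linear identity that holds for all formal solutions holds for them, as one sees by comparing powers of $\omega$.

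Finally, let $w=\omega^me^{\omega\varphi}(w_0+\omega^{-1}w_1+\cdots)$, with $k=d\varphi$ null and $d(k)w_0=0$. The coefficient of $\omega^{m+1}e^{\omega\varphi}$ in $Ew$ is
$$(2\nabla_k+\nabla\!\cdot k)\,w_0\quad\text{modulo }\operatorname{im}\gamma(k). \tag{4.1}$$

### 4.3 Null geodesics have no local first integrals

**Lemma 2.** *Let $I$ be a local function that also depends smoothly on a future-directed null covector $k$. If $I$ is constant along the null geodesics of every $g_t$, then it depends on $t$ alone. In particular, it vanishes if it is homogeneous of positive degree in $k$.*

*Proof.* Label $k$ by its spatial part. The geodesics are generated in the time $s$ by $\Omega=N|k|_h-N^ik_i$. With $\ell=\partial_s+\Omega_{k_i}\partial_i$, the hypothesis reads $\ell I=(\partial_i\Omega)I_{k_i}$. Varying the family along a solution of $Eu=0$ gives
$$\ell\,\delta I-(\partial_i\Omega)(\delta I)_{k_i}+(\delta\Omega)_{k_i}\partial_iI-(\partial_i\delta\Omega)I_{k_i}=0 . \tag{4.2}$$
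Here $\delta I=\sum_{j\le q}T_j\,\partial_t^ju$ for some operators $T_j$. The last two terms of (4.2) contain only $u$ and its first spatial derivatives.

Let $T_q$ have order $r$ and symbol $\phi(\kappa)$, and suppose that $(q,r)\ne(0,0)$. Insert $(t-t_0)^qu_t$ in (4.2), where $u_t$ is a test solution with covector $\kappa$, and set $t=t_0$. The terms of order $\omega^{r+1}$ show that $\ell(\kappa)\phi(\kappa)$ annihilates $\ker e(\kappa)$. The linear form $\ell(\kappa)$ is non-zero on a dense subset of the null cone, and on a dense subset of its complement. By continuity, $\phi(\kappa)$ itself annihilates $\ker e(\kappa)$.

Lemma 1(a) gives $\phi=\beta e$. Subtract $B\,\partial_t^q(Eu)$ from $\delta I$, where $B$ has symbol $\beta$. This changes nothing on solutions, and it lowers the order of $T_q$. Repeating the step, first in $r$ and then in $q$, we arrive at $\delta I=Tu$ with $T$ algebraic.

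The 1-jet of $u$ is free. Taking $u=0$ and $\partial u=\kappa\otimes a$ at a point, we obtain
$$\ell(\kappa)\,Ta=(\delta_a\Omega)\,\kappa_iI_{k_i}.$$
The choice $\kappa=ds$ gives $T=0$, and then $I_{k_i}=0$. Since the fibres of $\mathcal J$ are connected, $I=I(t,s,x)$. Finally, $\ell I=0$ for all $k$ removes the dependence on $s$ and $x$. $\square$

### 4.4 Rigidity of the linearised equations

For a symmetric tensor $S$, let $E'_S$ be the derivative of $E$ under $\delta g=S$. Being a second variation, it satisfies $E'_Su=E'_uS$. Modulo $\operatorname{im}\gamma(k)$, its symbol is multiplication by $-S^{ab}k_ak_b$.

**Lemma 3.** *Let $S$ be a local symmetric tensor, and let $A$ be an operator with $EAu=E'_Su$ for all test solutions. Then $S=\mathcal L_vg+fg$ with $v$ and $f$ local. If $S=0$, then $A=c(t)+\Gamma\Theta+BE$ for some operators $\Theta$ and $B$.*

*Proof.* Let $A$ have order at most $m$, where $m\geq1$, and let $\sigma$ be its symbol of degree $m$. At order $\omega^{m+2}$, the hypothesis says that $\sigma$ preserves $\ker e(k)$. So $\hat\sigma$ is defined. Applying (4.1) to both $u$ and $Au$, we find along null geodesics
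$$2\nabla_k\hat\sigma=\begin{cases}0,& m\ge2,\\ -S^{ab}k_ak_b\,\mathbb 1,& m=1.\end{cases} \tag{4.3}$$

Suppose that $m\ge2$ or $S=0$. Then $|\hat\sigma|^2$ is a first integral of degree $2m$, so $\hat\sigma=0$ by Lemma 2. By Lemma 1(c), we can lower the order of $A$ by subtracting an operator of the form $\Gamma\Theta+BE$. This does not affect the hypothesis, and so we reach $m=1$.

For $m=1$, Lemma 1(b) gives $\operatorname{tr}\hat\sigma=-(\dim\mathcal P_k)\,v^ak_a$ with $v$ local. The trace of (4.3) says that $S-\mathcal L_vg$ vanishes on all pairs $(k,k)$ with $k$ null. It is therefore a multiple of $g$.

If $S=0$, the reduction continues to $m=0$, where $A=\sigma$ is algebraic. Again $\sigma$ preserves $\ker e(k)$, so $\sigma\gamma=\gamma\tau$ with $\tau$ independent of $k$. From $\gamma(k)\xi=\gamma(\xi)k$ we get $\gamma(k)\tau\xi=\gamma(\xi)\tau k$. For independent $k$ and $\xi$ this forces $\tau k\propto k$. Hence $\tau$, and with it $\sigma$, is a scalar $c$. Equation (4.1) gives $\nabla_kc=0$, and Lemma 2 gives $c=c(t)$. $\square$

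We shall also use the Schwarzschild–(anti-)de Sitter metrics. Their Weyl tensor is the mass times a non-degenerate operator on bivectors. In the family of mass $t-t_0$, the Weyl tensor $C^a{}_{bcd}$ vanishes at $t_0$, but its $t$-derivative does not. Diffeomorphisms and conformal rescalings cannot change a vanishing Weyl tensor. Therefore
$$c(t)\,\dot g=\mathcal L_vg+fg\ \text{ on }\mathcal J\quad\Longrightarrow\quad c=0 . \tag{4.4}$$

### 4.5 Symmetries of families of Einstein metrics

**Proposition.** *A local symmetric tensor $Q$ with $EQ=0$ on $\mathcal J$ has a unique decomposition*
$$Q=\lambda(t)\,\dot g+b(t)\,g+\mathcal L_vg,\qquad v\ \text{local},\qquad \Lambda b=0 . \tag{4.5}$$

*Proof.* We work first in a chart. Varying $EQ=0$ along a solution $u$ gives
$$E\sum_{j\le q}A_j\,\partial_t^ju=-E'_Qu, \tag{4.6}$$
where the sum is $\delta Q$. We may take $q\ge1$. Equation (4.6) remains true if we subtract terms $\Gamma\Theta\,\partial_t^qu$ and $B\,\partial_t^q(Eu)$ from the sum.

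Insert $(t-t_0)^qu_t$, with $u_t$ a test solution, and set $t=t_0$. This gives $EA_qu=0$. By Lemma 3, we may assume after such subtractions that $A_q=c(t)$.

Next insert $(t-t_0)^{q-1}u_t/(q-1)!$, and use $E\dot u=-E'_{\dot g}u$. If $q\ge2$, the result is
$$EA_{q-1}u=E'_{qc\dot g}\,u .$$
Lemma 3 and (4.4) give $c=0$, so $q$ can be lowered. When $q=1$, the result is instead
$$EA_0u=E'_{c\dot g-Q}\,u .$$
Lemma 3 now gives $Q=c\,\dot g+\mathcal L_vg+fg$.

It remains to determine $f$. Since $E$ annihilates $Q$, $\dot g$ and $\mathcal L_vg$, we have
$$0=E(fg)=(n-2)\nabla_a\nabla_bf+(\Box f+2\mu f)\,g_{ab}.$$
Thus $\nabla\nabla f$ is a multiple of $g$. The Ricci identity then gives $C_{abcd}\nabla^df=g_{bc}w_a-g_{ac}w_b$ for some $w$, and taking a trace shows that $w=0$.

The Weyl tensor is analytic in the coordinates of $\mathcal J$, and it is non-degenerate for the Schwarzschild–(anti-)de Sitter metrics of non-zero mass. It is therefore non-degenerate on a dense set, and $\nabla f=0$ everywhere. Lemma 2 gives $f=b(t)$, and the last displayed equation gives $\mu b=0$.

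For uniqueness, suppose that the right side of (4.5) vanishes. Then $\lambda=0$ by (4.4). Hence $v^ak_a$ is a first integral of degree one, so $v=0$ and $b=0$. The decompositions in different charts therefore agree. $\square$

### 4.6 The classification

We now prove Theorem 2.

**Removing the lapse and shift.** Let $F$ be an observable on $\Pi^{ext}$. Its variational derivatives with respect to $N$ and $N^i$ are $\approx0$. Integrate its first variation along the straight line from $(N,N^i,p)=(1,0,0)$ to the given values. This shows that $F$ differs from its restriction to $(1,0,0)$ by some $C[\varepsilon,\eta]$. The restriction is an observable on $\Pi$, so it suffices to treat $\Pi$.

**From observables to symmetries.** We have $X_F\Phi=U\Phi$ for a differential operator $U$ in $(t,x)$ with local coefficients. Hence $\{F,\mathcal H[L]\}=-\mathcal H[U^\dagger L]$. Let $z(t,s)$ satisfy the constraints and the evolution equation $\partial_sz=X_{\mathcal H[L]}$. The Jacobi identity gives
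$$\partial_sX_F=X'_{\mathcal H[L]}\,X_F-X_{\mathcal H[U^\dagger L]},$$
where the prime denotes linearisation in $z$.

Thus $\delta z=X_F$ and $\delta L=-U^\dagger L$ solve the linearised evolution equations. They also solve the linearised constraints, so they define a local $Q$ with $EQ=0$.

Apply the Proposition, and read off the variation of the Cauchy data at $s=0$, for unit lapse and zero shift. The term $\mathcal L_vg$ contributes $X_{\mathcal H[\xi]}$ with $\xi$ local, and $bg$ contributes $\frac{n-2}{2}bY$. For $F'=F-\widetilde V_\lambda-\mathcal H[\xi]$ we obtain
$$X_{F'}\approx c(t)\,Y,\qquad c=\tfrac{n-2}{2}\,b-\dot\lambda . \tag{4.7}$$

**The scaling term is not Hamiltonian.** On a ball, take the constant history with $\pi=0$ and $h$ of constant curvature, with $R=2\Lambda$. Let $y_{ij}\neq0$ be a compactly supported transverse trace-free tensor.

Such tensors exist. In flat space, take $y_{ij}=(l_im_j+l_jm_i)\psi$, where $\psi$ is a bump function, and $l=\mathbf e_1\times\partial$ and $m=\partial\times l$ are formed in three of the directions. Then use the conformal covariance of the transverse trace-free condition.

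For compactly supported $\rho(t)$, the variations $(\rho y_{ij},0)$ and $(0,\rho h^{1/2}y^{ij})$ solve the linearised constraints. We may therefore differentiate (4.7) along them. The second variation of $F'$ is symmetric, which gives
$$\Big(\frac{2}{n-2}+\frac{n-4}{n-2}\Big)\int dt\,c\,\rho^2\int h^{1/2}\,y_{ij}y^{ij}=0 .$$
Hence $c=0$, and $F-\widetilde V_\lambda$ is trivial. Moreover $\Lambda\dot\lambda=\frac{n-2}{2}\Lambda b=0$.

**Uniqueness.** Consider the Cauchy data of the family used for (4.4). At $t_0$, gauge transformations and $Y$ leave the Weyl tensor zero, whereas $\dot z$ does not. So $\widetilde V_\lambda$ is trivial only if $\lambda(t_0)=0$ for every $t_0$. $\square$

### 4.7 Spacetime diffeomorphisms on the reduced space

**Corollary.** *For any $\Lambda$, every representation of the algebra $\mathrm{Vect}_c(M)$ of compactly supported vector fields by local observables on $\Pi$, $\Pi^{ext}$ or $\Pi^T$ acts trivially on $\Pi_{red}$.*

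Conditions 3 and 4 are not assumed here, nor is local dependence on $W$.

*Proof.* On $\Pi^T$, the pair $(T-t,\mathcal G_t)$ is second class, and its zero set is $\Pi^{ext}$. The Dirac bracket of two observables differs from their Poisson bracket by constraints, since each correction contains the bracket of $\mathcal G_t$ with an observable. Restriction to $\Pi^{ext}$ therefore preserves local observables, and their brackets modulo trivial ones.

In all three cases, Theorem 2 now gives a homomorphism $\mathrm{Vect}_c(M)\to\mathrm{Vect}(\mathbb R)$. Compose it with Taylor expansion at some $t_0$, and let $K$ be the kernel. We show that $K$ is the whole algebra.

Choose coordinates $y$ centred at any point of $M$, a rotation field $\mathcal R$, and a radial bump function $\psi$ equal to one near that point. The fields $\psi\mathcal R$ and $|y|^2\psi\mathcal R$ commute. Commuting formal vector fields in one variable are linearly dependent, so $K$ contains a non-trivial combination of these two fields. Its Taylor series at the point is non-zero. Taking brackets with cut-off coordinate fields, we find an element of $K$ that does not vanish there.

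The rest is the argument of Shanks and Pursell [14]. Straighten this element to $\partial_1$ on a coordinate box. Let $W$ and $W'$ be supported in a much smaller box, and let $W''$ be a translate of $W$ along $\partial_1$, supported outside the smaller box. Then $W-W''$ is the $\partial_1$-derivative of a compactly supported field, so it lies in $K$. Hence $[W',W]=[W',W-W'']\in K$.

Every field supported in the smaller box is a sum of such brackets, because
$$2f\partial_i=[\partial_i,y^if\partial_i]+[f\partial_i,y^i\partial_i]\qquad\text{(no sum)},$$
and $\partial_i$ and $y^i\partial_i$ may be cut off outside the support of $f$. A partition of unity gives $K=\mathrm{Vect}_c(M)$. Since $t_0$ is arbitrary, the homomorphism vanishes. $\square$

## 5 Conclusions

We have determined how the two algebras of [1] can be related by local generators. For $\Lambda=0$, the spacetime diffeomorphisms cannot be made compatible with the constraints on the original history space. Some addition of the kind made in [3]–[6] is therefore necessary, and one clock field is sufficient. On either space, a local representation that preserves the constraints consists of gauge transformations.

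What remains after reduction is the external time. For $\Lambda\neq0$, the Liouville function is the only non-trivial local observable, up to a factor. For $\Lambda=0$, the scaling symmetry of the vacuum equations enlarges it to the full algebra of reparameterisations, with no metric-dependent foliation required.

These results are classical and concern vacuum gravity with a fixed weight $\alpha(t)$. The formulation of [4], in which the lapse serves as the weight, has different constraints. Weak equality is meant in the local sense of section 2.2, and non-local generators are not restricted. We have proved Theorem 1(a) only for $\Lambda=0$, and its extension to $\Lambda\ne0$ remains open.
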